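\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\nm}{\mathrel{|\!\!\sim}}
\newcommand{\nnm}{\mathrel{|\!\!\not\sim}}
\newcommand{\cc}[1]{\overline{\overline{#1}}}
\newcommand{\cp}[1]{\langle #1\rangle}
\newcommand{\msub}{(\mu{\subseteq})}
\newcommand{\mrec}{(\mu{\subseteq}{\supseteq})}
\newcommand{\memp}{(\mu\emptyset')}
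\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Optimal levels for smooth reactive preferential structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabbay and Schlechta represented cumulative choice functions by essentially smooth preferential structures of level 3. They asked whether level 3 is necessary, and whether totally smooth structures of some level can do the same. Both answers are negative. For essential smoothness, level 2 suffices, under conditions which are also necessary. For total smoothness, the optimal level on $n$ points is exactly $2n-3$, and on an infinite set no level suffices. We also characterize the totally smooth structures of each level by their choice functions, find the optimal levels when copies are forbidden, and translate the results to logics.
\end{abstract}

\tableofcontents

\section{Introduction}

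\subsection{Overview}

This paper has two goals:
\begin{enumerate}
\item to lower the level in the representation theorem for cumulative choice functions by reactive preferential structures from 3 to the optimal value 2,
\item to determine exactly what can be represented, and at which level, under the stronger of the two notions of smoothness for such structures.
\end{enumerate}

In a preferential structure, an arrow from $y$ to $x$ prevents $x$ from being minimal in any set containing $y$. In a reactive structure, this arrow, said to be of level 1, may be switched off by an arrow of level 2, which may be switched off by an arrow of level 3, and so on. An arrow acts only in sets containing its origin. So an attack which succeeds in a small set may fail in a larger one.

Smoothness asks that the minimal elements $\mu(X)$ of $X$ account for what happens in $X$. \emph{Total} smoothness asks this of every attack. \emph{Essential} smoothness asks it only of the attacks needed to establish that $\mu(X)$ is the set of minimal elements.

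Preferential semantics goes back to \cite{BS85} and \cite{Sho87}, and cumulativity to \cite{Gab85}. In \cite{KLM90}, cumulative logics were represented by ordering states labelled with \emph{sets} of models. Gabbay and Schlechta \cite{GS09} kept single models as labels, and introduced higher arrows instead. They showed that level 2 represents every choice function if no smoothness is required (Corollary 3.8 there; numbers refer to the arXiv version). Their main result, Proposition 3.15, represents functions satisfying $\msub$ and $\mrec$, see Definition \ref{def:cond} below, by essentially smooth structures of level 3. They also gave a function on three points whose totally smooth representation needs level 3. Two questions were left open:
\begin{enumerate}
\item[(Q1)] Is level 3 necessary for essentially smooth representation?
\item[(Q2)] Can the same functions be represented by totally smooth structures of level 3 or higher?
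\end{enumerate}
The theory is presented again in \cite{GS08b} and \cite{GS10}. We know of no earlier answer to either question.

\subsection{Results of this paper}

The choice function of an essentially or totally smooth structure satisfies $\msub$, $\mrec$, and a condition $\memp$ on empty choices. We call such functions \emph{regular}. The third condition is automatic if non-empty sets have non-empty choices. It is missing from Proposition 3.15 of \cite{GS09}, and has to be added there, see Example \ref{ex:empty}.

The following table gives the least level which suffices for all regular functions on $n\geq 3$ points. For an infinite set of points, the entries 2 and 3 stay, and $2n-3$ is replaced by ``no level suffices''.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Copies allowed & Essentially smooth & Totally smooth\\
\hline
of points and of arrows & $2$ & $2n-3$\\
of points only & $2$ & $2n-3$\\
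of arrows only & $3$ & $2n-3$\\
none & $2n-3$ & $2n-3$\\
\hline
\end{tabular}
\end{center}

The entries 2 and 3 are Propositions \ref{prop:two} and \ref{prop:three}. All others are Proposition \ref{prop:total}. The upper bounds need no closure conditions on the domain, and the lower bounds hold on the full power set.

Every level $k\geq1$ is the least totally smooth level of some function (Corollary \ref{cor:strict}), and Proposition \ref{prop:hull} says which functions can be represented at level $k$. Section \ref{sec:logic} gives the corresponding results for logics.

\section{Generalized preferential structures}

\subsection{Basic definitions}

We use the Axiom of Choice freely.

\begin{definition}\label{def:cond}
Let $\Y\subseteq\Pow(U)$ and $\mu:\Y\to\Pow(U)$. Write $C:=\bigcup\{\mu(X):X\in\Y\}$ for the set of points which are chosen somewhere. We consider these conditions, for $X,Y\in\Y$:
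\begin{center}
\begin{tabular}{ll}
$\msub$ & $\mu(X)\subseteq X$,\\
$(\mu CUM)$ & $\mu(X)\subseteq Y\subseteq X\ \Rightarrow\ \mu(X)=\mu(Y)$,\\
$\mrec$ & $\mu(X)\subseteq Y,\ \mu(Y)\subseteq X\ \Rightarrow\ \mu(X)=\mu(Y)$,\\
$(\mu\emptyset)$ & $\mu(X)=\emptyset\ \Rightarrow\ X=\emptyset$,\\
$\memp$ & $\mu(X)=\emptyset\ \Rightarrow\ X\cap C=\emptyset$.
\end{tabular}
\end{center}
We call $\mu$ \emph{regular} iff it satisfies $\msub$, $\mrec$ and $\memp$.
\end{definition}

Given $\msub$, the condition $\mrec$ implies $(\mu CUM)$. The converse holds if $\Y$ is closed under finite intersections: compare $X$ and $Y$ with $X\cap Y$.

The next three definitions restate those of \cite{GS09}, treating points and arrows uniformly.

\begin{definition}
A \emph{(generalized preferential) structure} $\X$ over $U$ consists of \emph{copies} $\cp{x,i}$ of points $x\in U$, and of \emph{arrows}. Both are called \emph{objects}. An arrow has an origin, which is a copy of a point, and a destination, which is an object. It \emph{attacks} its destination. It is \emph{from $y$} iff its origin is a copy of $y$, and \emph{from $A$} iff it is from some $y\in A$.
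\begin{enumerate}
\item A copy of $x$ has level 0 and support $\{x\}$. An arrow from $y$ attacking $t$ has level one more than $t$, and support $\supp(t)\cup\{y\}$. An object \emph{lies in} $X$ iff its support is a subset of $X$.
\item $\X$ is of \emph{level $k$} iff all its arrows have level at most $k$. Every structure is assumed to be of some finite level.
\item A point may have any number of copies, including none. $\X$ is \emph{injective} iff every point has at most one. $\X$ has \emph{no copies of arrows} iff an arrow is determined by its origin and destination. $\X$ is \emph{plain} iff it has both properties.
\end{enumerate}
\end{definition}

\begin{definition}
Let $A\subseteq X\subseteq U$. The first two notions are defined by downward induction on the level.
\begin{enumerate}
\item An object is \emph{valid in $X$} iff it lies in $X$ and none of its attackers is valid in $X$.
\item An object is \emph{defended from $A$ in $X$} iff it lies in $X$, and each of its attackers from $X$ is attacked by an $A\Rightarrow X$ arrow. Here an \emph{$A\Rightarrow X$ arrow} is an arrow from $A$ which is defended from $A$ in $X$.
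\item $\mu_\X(X):=\{x:\text{ some copy of $x$ is valid in }X\}$. The structure \emph{represents} $\mu$ iff $\mu_\X(X)=\mu(X)$ for all $X\in\Y$.
\end{enumerate}
\end{definition}

For arrows, these are the ``valid $X$-to-$X$'' and ``valid $A\Rightarrow X$'' arrows of \cite{GS09}. The word ``defended'' is borrowed from argumentation theory \cite{Dun95}.

\begin{definition}\label{def:smooth}
For $A\subseteq X$, write $A\sqsubseteq X$ iff
\begin{enumerate}
\item[(E1)] every $x\in A$ has a copy which is defended from $A$ in $X$,
\item[(E2)] every copy of every $x\in X-A$ is attacked by an $A\Rightarrow X$ arrow.
\end{enumerate}
$\X$ is \emph{essentially smooth} iff $\mu_\X(X)\sqsubseteq X$ for all $X\in\Y$.

$\X$ is \emph{totally smooth} iff for all $X\in\Y$ and all objects $t$ lying in $X$:
\begin{enumerate}
\item[(T1)] if $t$ has an attacker from $X$, then it has one from $\mu_\X(X)$,
\item[(T2)] if $t$ has an attacker valid in $X$, then it has one from $\mu_\X(X)$ which is valid in $X$.
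\end{enumerate}
\end{definition}

\subsection{Necessary conditions}

Parts (1), (2), (4) of the following, and $\mrec$ in (5), are essentially Facts 3.4, 3.6 and 3.9 of \cite{GS09}. We include the short proofs.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item An object defended from $A$ in $X$ is valid in $X$.
\item If $A\sqsubseteq X$, then $\mu_\X(X)=A$.
\item Let $\X$ be totally smooth. Every object valid in $X\in\Y$ is defended from $\mu_\X(X)$ in $X$, and $\X$ is essentially smooth.
\item Let $\X$ be totally smooth, $X,Y\in\Y$, and $\mu_\X(X)=\mu_\X(Y)$. An object lying in both sets is valid in $X$ iff it is valid in $Y$.
\item If $\X$ is essentially smooth, then the restriction of $\mu_\X$ to $\Y$ is regular.
\end{enumerate}
\end{fact}

\begin{proof}
All inductions are downward on the level.

(1) Each attacker from $X$ is attacked by an $A\Rightarrow X$ arrow, which is valid in $X$ by induction. So no attacker is valid in $X$.

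(2) Apply (1) to (E1) and (E2).

(3) Let $A:=\mu_\X(X)$, let $t$ be valid in $X$, and let $\beta$ attack $t$ from $X$. Then $\beta$ lies in $X$ and is not valid in $X$. By (T2), it has a valid attacker from $A$, which is an $A\Rightarrow X$ arrow by induction. So $t$ is defended. This gives (E1), and, together with (T2), also (E2).

(4) If $t$ is not valid in $X$, it has an attacker valid in $X$ from $\mu_\X(X)\subseteq Y$. This attacker lies in both sets, so it is valid in $Y$ by induction. Thus $t$ is not valid in $Y$. The converse is symmetric.

(5) $\msub$ is clear. If $\mu_\X(X)=\emptyset$, then by (E2) no point of $X$ has a copy, which gives $\memp$.

Suppose $A:=\mu_\X(X)\subseteq Y$, $B:=\mu_\X(Y)\subseteq X$, and $x\in A-B$. Take a copy $t_0$ of $x$ defended from $A$ in $X$. As $x\in Y-B$, it is attacked by a $B\Rightarrow Y$ arrow $t_1$. As $B\subseteq X$, $t_1$ is attacked by an $A\Rightarrow X$ arrow $t_2$. As $A\subseteq Y$, $t_2$ is attacked by a $B\Rightarrow Y$ arrow $t_3$. This continues forever, which is impossible. So $A\subseteq B$, and by symmetry $A=B$.
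\end{proof}

\begin{example}\label{ex:empty}
Let $U:=\{a,b\}$, $\Y:=\Pow(U)$, $\mu(\{a\}):=\emptyset$, and $\mu(X):=X$ otherwise. Then $\msub$, $(\mu CUM)$ and $\mrec$ hold, but $\memp$ fails. So $\mu$ has no essentially smooth representation at any level. In the proof of Proposition 3.15 in \cite{GS09}, the product which indexes the copies of $a$ is empty for this function.
\end{example}

\begin{remark}
One might insist that every point has a copy. Then (E2) forces $(\mu\emptyset)$, and our representation results for regular functions hold with $(\mu\emptyset)$ in place of $\memp$. It suffices to give each $x\notin C$ one copy, attacked by one unattacked arrow from each $y\in C$.
\end{remark}

\section{Results on total smoothness}

\subsection{The lower bound}

The following two functions give all our lower bounds.

\begin{example}\label{ex:main}
Let $|U|\geq2$, $o\in U$, and $\Y:=\Pow(U)$. For $i=1,2$ and $X\neq U$ put
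\[
\mu_i(X):=\begin{cases}\{o\}&\text{if }o\in X,\\ X&\text{if }o\notin X,\end{cases}
\]
and let $\mu_1(U):=U-\{o\}$ and $\mu_2(U):=U$.

Both functions satisfy $\msub$ and $(\mu\emptyset)$. To check $(\mu CUM)$, let $\mu_i(X)\subseteq Y\subsetneq X$. Either $o\in Y$ and $X\neq U$, and both values are $\{o\}$. Or $i=1$, $X=U$, $Y=U-\{o\}$, and both values are $Y$. Hence both functions are regular.

For $|U|=3$, $\mu_1$ is Example 3.6 of \cite{GS09}.
\end{example}

The idea is that $o$ and the full set answer each other's attacks in turn. Each round costs two levels and uses up at most one new point.

\begin{lemma}\label{lem:lower}
Let $\X$ represent $\mu$, and let $\X$ be either totally smooth, or plain and essentially smooth. Let $o\in W\in\Y$, $m\geq1$, and $\Z:=\{X\in\Y:\mu(X)=\{o\}\}$. Suppose that every subset of $W$ which contains $o$ and has at most $m$ elements is included in a member of $\Z$.
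\begin{enumerate}
\item If $o\notin\mu(W)$, then $\X$ has an object of level $2m-1$.
\item If $\mu(W)$ contains some $x\neq o$, then $\X$ has an object of level $2m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\X$ is essentially smooth. Call an object \emph{stable} iff it is defended from $\{o\}$ in every $X\in\Z$ in which it lies. Call it \emph{doomed} iff it is attacked by an $\{o\}\Rightarrow X$ arrow for every $X\in\Z$ in which it lies. By definition, every attacker of a stable object is doomed. By (E2), every copy of a point other than $o$ is doomed.

(A) \emph{The point $o$ has a stable copy.}

Take $X\in\Z$, and a copy of $o$ defended from $\{o\}$ in $X$. If $\X$ is totally smooth, this copy is stable by Fact \ref{fact:basic} (1), (4) and (3). If $\X$ is plain, it is the only copy of $o$, so it is stable by (E1).

(B) \emph{A doomed object $t$ which lies in some $X\in\Z$ has a stable attacker from $o$.}

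Take an $\{o\}\Rightarrow X$ arrow $\alpha$ attacking $t$. If $\X$ is totally smooth, $\alpha$ is stable, again by Fact \ref{fact:basic} (1), (4) and (3). If $\X$ is plain, let $\alpha$ lie in $X'\in\Z$. Then $t$ lies in $X'$, so it is attacked by an $\{o\}\Rightarrow X'$ arrow. This arrow must be $\alpha$, the only attacker of $t$ from $o$.

(C) \emph{One round.}

Call $t$ \emph{critical} iff it is doomed, and defended from $\mu(W)$ in $W$. Its \emph{weight} is $|\supp(t)\cup\{o\}|$. Let $t$ be critical of weight at most $m$. By hypothesis it lies in a member of $\Z$, so by (B) it has a stable attacker $\alpha$ from $o$. Since $o\in W$ and $t$ is defended in $W$, some $\mu(W)\Rightarrow W$ arrow $t'$ attacks $\alpha$. Then $t'$ is critical. Its level exceeds that of $t$ by 2, and its weight exceeds that of $t$ by at most 1.

(D) \emph{Counting the rounds.}

In case (1), the stable copy of $o$ is attacked by a $\mu(W)\Rightarrow W$ arrow. This is a critical object of level 1 and weight at most 2. In case (2), (E1) gives a critical copy of $x$, of level 0 and weight 2. In both cases (C) can be applied $m-1$ times.
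\end{proof}

\subsection{The upper bound}

In the constructions of this section, $\mu$ satisfies $\msub$ and $\memp$. Each $y\in C$ will have a distinguished copy, which is the origin of all arrows from $y$.

\begin{definition}
For finite non-empty $S\subseteq C$ let $\Y_S:=\{X\in\Y:S\subseteq X\}$. An object $t$ with support $S$ \emph{realizes} $\V\subseteq\Y_S$ iff
\begin{enumerate}
\item $\V$ is the set of those $X\in\Y$ in which $t$ is valid,
\item (T1) and (T2), read with $\mu$ in place of $\mu_\X$, hold for $t$ and for all arrows above $t$.
\end{enumerate}
The arrows \emph{above} $t$ are its attackers, their attackers, and so on. The \emph{height} of $t$ is the largest number of levels by which they exceed $t$, and is 0 if $t$ is unattacked.
\end{definition}

By $\memp$, we have $\mu(X)\neq\emptyset$ for all $X\in\Y_S$. What an object realizes depends only on its support and on the arrows above it. So we may work independently above different attackers of an object, and above different copies of points.

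\begin{fact}\label{fact:glue}
Let $t$ have support $S$, and let $\V\subseteq\Y_S$. Suppose that the attackers $\alpha_j$ of $t$ realize sets $\V_j$, and that
\begin{enumerate}
\item[(a)] every $\V_j$ is disjoint from $\V$,
\item[(b)] every $Z\in\Y_S-\V$ belongs to $\V_j$ for some $\alpha_j$ from $\mu(Z)$,
\item[(c)] no $\alpha_j$ is attacked, or there is an $\alpha_j$ from every $y\in C$.
\end{enumerate}
Then $t$ realizes $\V$. In particular, $\Y_S$ can be realized with height 0, and $\emptyset$ with height 1.
\end{fact}

\begin{proof}
By (a) and (b), $t$ has an attacker valid in $Z\in\Y_S$ iff $Z\notin\V$, and then it has such an attacker from $\mu(Z)$. This gives the claim on validity, and (T2). In the first case of (c), every attacker from $Z$ is valid in $Z$, so (T1) follows from (T2). In the second case, (T1) holds because $\mu(Z)\neq\emptyset$.

To realize $\Y_S$, use no attackers. To realize $\emptyset$, use one unattacked arrow from each $y\in C$.
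\end{proof}

We call an arrow \emph{dead} iff it realizes $\emptyset$ in the way just described. Dead arrows serve only to secure (c).

Call $\V\subseteq\Y_S$ \emph{saturated} iff $X\in\V$, $Y\in\Y_S$ and $\mu(X)=\mu(Y)$ imply $Y\in\V$. Put
\[
\B_S:=\{X\in\Y_S:\mu(X)\subseteq S\}.
\]
Under $\mrec$, the function $\mu$ is constant on $\B_S$. So a saturated set either includes $\B_S$ or is disjoint from it. This is the key to the construction.

\begin{lemma}\label{lem:upper}
Let $\mu$ be regular, and let all members of $\Y$ have at most $n$ elements. Let $\emptyset\neq S\subseteq C$, $r:=n-|S|\geq1$, and let $\V\subseteq\Y_S$ be saturated. Then $\V$ can be realized, without copies of arrows,
\begin{enumerate}
\item with height at most $2r-1$ if $\B_S\subseteq\V$,
\item with height at most $2r$ in any case.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, proving (1) before (2). Note that $\Y_{S\cup\{y\}}-\V$ is a saturated subset of $\Y_{S\cup\{y\}}$ for all $y\in C$. In each case below we describe the attackers, at most one from each point, and apply Fact \ref{fact:glue}.

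(1) Every $Z\in\Y_S-\V$ has some $y\in\mu(Z)-S$.

\emph{Case $r=1$.} For such $Z$ and $y$ we have $\Y_{S\cup\{y\}}=\{Z\}$. For each such $Z$, take an unattacked arrow from $y$. It realizes $\{Z\}$, and the height is at most 1.

\emph{Case $r\geq2$.} From each $y\in C-S$, take an arrow realizing $\Y_{S\cup\{y\}}-\V$. By (2) for $r-1$, it needs height at most $2r-2$. From each $y\in S$, take a dead arrow, of height $1\leq 2r-2$. Conditions (a)--(c) hold, and the total height is at most $2r-1$.

(2) By (1), we may assume $\B_S\not\subseteq\V$, so that $\B_S\subseteq\Y_S-\V$. From each $y\in C$, take an arrow realizing $\Y_{S\cup\{y\}}-\V$. This can be done with height at most $2r-1$:
\begin{itemize}
\item If $y\in S$, apply (1) to $\Y_S-\V$.
\item If $y\notin S$ and $r\geq2$, apply (2) for $r-1$.
\item If $y\notin S$ and $r=1$, then $\Y_{S\cup\{y\}}$ has at most one member. The set to be realized is empty or all of $\Y_{S\cup\{y\}}$, so height 1 suffices.
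\end{itemize}
Conditions (a) and (c) are clear, and (b) holds since $\mu(Z)\neq\emptyset$. The total height is at most $2r$.
\end{proof}

We can now answer (Q2).

\begin{proposition}\label{prop:total}
Let $n\geq2$.
\begin{enumerate}
\item If $\mu$ is regular and all members of $\Y$ have at most $n$ elements, then $\mu$ is represented by a plain totally smooth structure of level $2n-3$. This structure is also essentially smooth.
\item If $|U|=n$, then $\mu_1$ has no totally smooth representation of level below $2n-3$, even with copies of points and arrows. Nor has it a plain essentially smooth representation of level below $2n-3$.
\item If $U$ is infinite, then $\mu_1$ and $\mu_2$ have no totally smooth representation, and no plain essentially smooth representation, of any level.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take one copy of each $x\in C$, and no other copies. The set $\V_x:=\{X\in\Y:x\in\mu(X)\}$ is a saturated subset of $\Y_{\{x\}}$. It includes $\B_{\{x\}}$, because $\mu(X)\neq\emptyset$ for $X\in\Y_{\{x\}}$. By Lemma \ref{lem:upper} (1), we can let the copy of $x$ realize $\V_x$ with height at most $2(n-1)-1$. Then $\mu_\X=\mu$ on $\Y$. So (T1) and (T2) hold as stated in Definition \ref{def:smooth}. Essential smoothness follows by Fact \ref{fact:basic} (3).

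(2) Apply Lemma \ref{lem:lower} (1) with $W=U$ and $m=n-1$.

(3) Lemma \ref{lem:lower} (2) applies with $W=U$ for every $m$.
\end{proof}

\begin{remark}
In (3), step (C) of Lemma \ref{lem:lower} never stops. It yields an infinite sequence of arrows, each attacking the previous one. The definitions of validity and defence, and Fact \ref{fact:basic}, need only the absence of such sequences. So (3) remains true if we admit structures of unbounded level without such sequences.
\end{remark}

\begin{corollary}\label{cor:strict}
For every $k\geq1$ there is a regular function on a finite power set whose least totally smooth level is exactly $k$.
\end{corollary}

\begin{proof}
For $k=2n-3$, take $\mu_1$ on $n$ points.

For $k=2n-4$ with $n\geq3$, take $\mu_2$ on $n$ points. Lemma \ref{lem:lower} (2), with $m=n-1$, gives the lower bound. For the upper bound, take one copy of each point, and leave $o$ unattacked. For $x\neq o$, the set $\Y_{\{x,o\}}-\{U\}$ equals $\B_{\{x,o\}}$ and is saturated. By Lemma \ref{lem:upper} (1), an arrow from $o$ to $x$ can realize it with height at most $2n-5$. Add dead arrows to $x$ from all other points. By Fact \ref{fact:glue}, $x$ then realizes $\{X:x\in\mu_2(X)\}$, with height at most $2n-4$.
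\end{proof}

\subsection{A characterization of each level}

We return to arbitrary $U$ and $\Y$. For an object of height at most $k$ which is valid in $X$, we compute the sets in which total smoothness forces it to be valid, too.

\begin{definition}
Let $\mu$ satisfy $\msub$. For finite non-empty $S\subseteq C$ and $X\in\Y_S$, define $H_k(S,X)\subseteq\Y_S$ by induction on $k$.
\begin{enumerate}
\item $H_0(S,X):=\Y_S$.
\item $H_{k+1}(S,X)$ is the least $\V\subseteq\Y_S$ which contains $X$ and is closed under the following rule:
\begin{quote}
if $Z\in\Y_S$, and $H_k(S\cup\{y\},Z)\cap\V\neq\emptyset$ for all $y\in\mu(Z)$, then $Z\in\V$.
\end{quote}
\end{enumerate}
The least such set exists, as the rule is monotone in $\V$. We consider the condition
\[
(\mu H_k)\qquad x\in\mu(X),\ Z\in H_k(\{x\},X)\ \Rightarrow\ x\in\mu(Z).
\]
\end{definition}

For $H_1$, the rule adds $Z\in\Y_S$ whenever $\mu(Z)\subseteq\bigcup\V$. This is the hull construction used for ordinary smooth structures in \cite{Sch06} and \cite{GS08a}. The following extends that approach to all levels.

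\begin{proposition}\label{prop:hull}
Let $k\geq1$. A function $\mu:\Y\to\Pow(U)$ is represented by a totally smooth structure of level $k$ iff it satisfies $\msub$ and $(\mu H_k)$.
\end{proposition}

\begin{proof}
(A) \emph{Necessity.}

$\msub$ is clear. We show by induction on $j$: if $t$ has support $S\subseteq C$ and height at most $j$, and is valid in $X\in\Y$, then $t$ is valid in all members of $H_j(S,X)$.

For $j=0$, $t$ is unattacked, and the claim is clear. For $j+1$, let $\V$ be the set of $Z\in\Y_S$ in which $t$ is valid. Let $Z\in\Y_S-\V$. By (T2), $t$ has an attacker $\alpha$ from some $y\in\mu(Z)$ which is valid in $Z$. By induction, $\alpha$ is valid in all members of $H_j(S\cup\{y\},Z)$, so none of them is in $\V$. Thus $\V$ is closed under the rule, and $H_{j+1}(S,X)\subseteq\V$.

Applying this to a copy of $x$ valid in $X$ gives $(\mu H_k)$.

(B) \emph{Sufficiency.}

First, $\memp$ holds. For suppose $\mu(Z)=\emptyset$ and $x\in Z\cap\mu(X)$. The rule puts $Z$ into $H_k(\{x\},X)$ vacuously, contradicting $(\mu H_k)$. So Fact \ref{fact:glue} is available.

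We show by induction on $j$ that every $H_j(S,X)$ can be realized with height at most $j$. This is clear for $j=0$. Let $\V:=H_{j+1}(S,X)$. As $\V$ is closed, each $Z\in\Y_S-\V$ has some $y\in\mu(Z)$ with $H_j(S\cup\{y\},Z)\cap\V=\emptyset$. For each such $Z$, take an attacker from $y$ which realizes $H_j(S\cup\{y\},Z)$ with height at most $j$. This set contains $Z$, so (a) and (b) of Fact \ref{fact:glue} hold. If $j=0$, these attackers are unattacked. If $j\geq1$, add a dead attacker from every point of $C$. In both cases (c) holds, and the height is at most $j+1$.

Finally, take a copy $\cp{x,X}$ for all $X\in\Y$ and $x\in\mu(X)$, and let it realize $H_k(\{x\},X)$ with height at most $k$. We have $\mu(Z)\subseteq\mu_\X(Z)$ because $Z\in H_k(\{x\},Z)$ for $x\in\mu(Z)$. The reverse inclusion is $(\mu H_k)$. So $\X$ represents $\mu$, and is totally smooth.
\end{proof}

\section{Results on essential smoothness}

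Essential smoothness lets us use a different copy of $x$ for each set in which $x$ is chosen. The copy made for $X$ has to be eliminated in every $W$ with $x\in W-\mu(W)$. By $\mrec$, either $\mu(W)$ has a point outside $X$, or $\mu(X)$ has a point outside $W$. In the first case we attack from that point. In the second, we let that point cancel the attack. This dichotomy also drives Lemma 3.14 of \cite{GS09}, where it is used one level higher.

The following answers (Q1).

\begin{proposition}\label{prop:two}
For $\mu:\Y\to\Pow(U)$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is regular.
\item $\mu$ is represented by an essentially smooth structure of some level.
\item $\mu$ is represented by an essentially smooth structure of level 2, without copies of arrows, in which every arrow has at most one attacker.
\end{enumerate}
Level 1 does not suffice for $\mu_1$ if $|U|\geq3$.
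\end{proposition}

\begin{proof}
(3) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (1) is Fact \ref{fact:basic} (5). Assume (1).

(A) \emph{The construction.}

The copies of $x$ are the triples $\cp{x,X,w}$ with $X\in\Y$, $x\in\mu(X)$ and $w\in C$. For any two copies, not necessarily distinct, take one arrow
\[
\alpha:\cp{y,Y,z}\to\cp{x,X,w}.
\]
If $y\notin X$, leave $\alpha$ unattacked. If $y\in X$, give $\alpha$ exactly one attacker. This attacker is from $z$ if $z\in\mu(X)$, and from $x$ otherwise. In either case it is from $\mu(X)$. There are no other arrows.

(B) \emph{Representation and smoothness.}

By Fact \ref{fact:basic} (2), it suffices to show $\mu(W)\sqsubseteq W$ for all $W\in\Y$.

(E1) Let $x\in\mu(W)$, and consider $\cp{x,W,x}$. Each of its attackers from $W$ is attacked by an unattacked arrow from $\mu(W)$, which is a $\mu(W)\Rightarrow W$ arrow. So this copy is defended.

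(E2) Let $x\in W-\mu(W)$, and let $d=\cp{x,X,w}$ be a copy of $x$. Since $x\in\mu(X)$, we have $\mu(X)\neq\mu(W)$.

\emph{Case 1: $\mu(W)\not\subseteq X$.} Take $y\in\mu(W)-X$. The arrow $\cp{y,W,y}\to d$ is unattacked.

\emph{Case 2: $\mu(W)\subseteq X$.} By $\mrec$ there is $z\in\mu(X)-W$. By $\memp$ there is $y\in\mu(W)$. The only attacker of $\cp{y,W,z}\to d$ is from $z$, and $z\notin W$.

In both cases, $d$ is attacked by an arrow from $\mu(W)$ which has no attacker from $W$. This is a $\mu(W)\Rightarrow W$ arrow.

(C) \emph{Optimality.}

Let $|U|\geq3$ and $y\in U-\{o\}=\mu_1(U)$. At level 1, a copy of $y$ valid in $U$ has no attacker, so it is valid in $\{o,y\}$. But $\mu_1(\{o,y\})=\{o\}$.
\end{proof}

\begin{remark}
The level 1 arrows in (3) can be made to form a strict linear order. Replace each copy $d$ by copies $(d,i)$, $i\in\omega$. Order these linearly, so that $(c,j)$ precedes $(d,i)$ whenever $j>i$. Take an arrow $(c,j)\to(d,i)$ exactly when $(c,j)$ precedes $(d,i)$, and treat it as $c\to d$ was treated. Part (B) is unchanged, since $(c,i+1)\to(d,i)$ is always present.
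\end{remark}

\begin{remark}
The functions with an essentially smooth representation of level 1 are those satisfying $\msub$ and the condition $(\mu Cum0)$ of \cite{GS08a}:
\[
\mu(Y)\subseteq X\ \Rightarrow\ Y\cap\mu(X)\subseteq\mu(Y).
\]
For necessity, a copy of $x\in Y\cap\mu(X)$ valid in $X$ has no attacker from $\mu(Y)\subseteq X$, so $x\in\mu(Y)$ by (E2). For sufficiency, take copies $\cp{x,X}$ with $x\in\mu(X)$, and attack $\cp{x,X}$ from every point of $C-X$. Then (E1) is clear. If $x\in Y-\mu(Y)$, the condition gives $\mu(Y)\not\subseteq X$, hence (E2). So the least essentially smooth level of every function is determined.
\end{remark}

Level 3 is the right answer if points may not be copied. The construction below is a simplification of Lemma 3.14 in \cite{GS09}.

\begin{proposition}\label{prop:three}
Every regular $\mu$ is represented by an injective essentially smooth structure of level 3. If $|U|\geq3$, no injective structure of level 2 represents $\mu_1$.
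\end{proposition}

\begin{proof}
(A) \emph{The construction.}

Take one copy of each $x\in C$. For each $Y\in\Y$ with $x\in Y-\mu(Y)$, attack $x$ by an arrow $\alpha_{x,Y}$ from $\mu(Y)$. This set is non-empty by $\memp$. For each $X\in\Y$ with $x\in\mu(X)$, attack $\alpha_{x,Y}$ by an arrow $\beta_{x,Y,X}$, as follows.
\begin{enumerate}
\item If $\mu(X)\not\subseteq Y$, it is from $\mu(X)-Y$, and is unattacked.
\item If $\mu(X)\subseteq Y$, it is from $x$, and has a single attacker, which is from $\mu(Y)-X$ and is unattacked. The set $\mu(Y)-X$ is non-empty by $\mrec$.
\end{enumerate}

(B) \emph{Representation and smoothness.}

We again show $\mu(W)\sqsubseteq W$. Let $x\in\mu(W)$, and let $\alpha_{x,Y}$ be from $W$. Then $\beta_{x,Y,W}$ is from $\mu(W)$ and has no attacker from $W$. This gives (E1).

Let $x\in(W\cap C)-\mu(W)$. The attackers of $\alpha_{x,W}$ from $W$ are all of type (2), so each of them is attacked by an unattacked arrow from $\mu(W)$. Thus $\alpha_{x,W}$ is a $\mu(W)\Rightarrow W$ arrow, which gives (E2).

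(C) \emph{Optimality.}

Suppose an injective structure of level 2 represents $\mu_1$. The unique copy of $o$ has an attacker $\alpha$ valid in $U$, say from $y$. Any attacker of $\alpha$ would be unattacked, hence valid in $U$. So $\alpha$ is unattacked, and is valid in $\{o,y\}$. This contradicts $o\in\mu_1(\{o,y\})$.
\end{proof}

\section{Translation to logics}\label{sec:logic}

Let $\Lang$ be a classical propositional language with at least one variable, and let $U$ be its set of models. Write $M(T)$ for the set of models of a theory $T$, and $\Th(X)$ for the set of formulas true throughout $X$. Let $\Y:=\{M(T):T\text{ a theory}\}$.

For a consequence relation $\nm$, put $\cc{T}:=\{\phi:T\nm\phi\}$. A structure $\X$ \emph{represents} $\nm$ iff $\cc{T}=\Th(\mu_\X(M(T)))$ for all $T$. We do not require $\mu_\X(M(T))$ to be definable. The relevant rules are:
\begin{center}
\begin{tabular}{ll}
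(LLE) & $M(T)=M(T')\ \Rightarrow\ \cc{T}=\cc{T'}$,\\
(CCL) & $\cc{T}$ is classically closed,\\
(SC) & $T\vdash\phi\ \Rightarrow\ T\nm\phi$,\\
$({\subseteq}{\supseteq})$ & $T\subseteq\cc{T'},\ T'\subseteq\cc{T}\ \Rightarrow\ \cc{T}=\cc{T'}$,\\
(CP$'$) & $T\nnm\phi\ \Rightarrow$ some model $m$ of $\cc{T}\cup\{\neg\phi\}$ has $\Th(m)\nnm\bot$.
\end{tabular}
\end{center}
Given (CCL), the last rule follows from consistency preservation, that is, from $T\nm\bot\Rightarrow T\vdash\bot$.

The next result sharpens Proposition 3.16 (2) of \cite{GS09}, and supplies the condition (CP$'$) needed there.

\begin{proposition}
The following are equivalent:
\begin{enumerate}
\item $\nm$ satisfies (LLE), (CCL), (SC), $({\subseteq}{\supseteq})$ and (CP$'$).
\item $\nm$ is represented by an essentially smooth structure of some level.
\item $\nm$ is represented by an essentially smooth structure of level 2.
\item $\nm$ is represented by an injective essentially smooth structure of level 3.
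\end{enumerate}
If $\Lang$ has a finite number $v$ of variables, these are also equivalent to:
\begin{enumerate}
\item[(5)] $\nm$ is represented by a plain totally smooth structure of level $2^{v+1}-3$.
\end{enumerate}
The level in (5) cannot be lowered, even if copies are allowed.
\end{proposition}

\begin{proof}
Each of (3), (4), (5) implies (2).

(2) $\Rightarrow$ (1). By Fact \ref{fact:basic} (5), $\mu_\X$ is regular on $\Y$. The rules (LLE), (CCL) and (SC) are immediate. Since $T\subseteq\cc{T'}$ means $\mu_\X(M(T'))\subseteq M(T)$, the rule $({\subseteq}{\supseteq})$ follows from $\mrec$. If $T\nnm\phi$, take $m\in\mu_\X(M(T))$ falsifying $\phi$. Then $m$ is a model of $\cc{T}$. We have $M(\Th(m))=\{m\}$, and $\mu_\X(\{m\})\neq\emptyset$ by $\memp$. So $\Th(m)\nnm\bot$.

(1) $\Rightarrow$ (3), (4), (5). Put
\[
G:=\{m\in U:\Th(m)\nnm\bot\},\qquad \mu(M(T)):=M(\cc{T})\cap G.
\]
This is well defined by (LLE), and satisfies $\msub$ by (SC). By (CP$'$), we have $\Th(\mu(M(T)))=\cc{T}$. Hence $\mu(M(T))\subseteq M(T')$ iff $T'\subseteq\cc{T}$, and $\mrec$ follows from $({\subseteq}{\supseteq})$.

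Suppose $\mu(M(T))=\emptyset$, so that $\cc{T}$ contains all formulas. For $m\in M(T)$, we then have $\Th(m)\subseteq\cc{T}$ and $T\subseteq\cc{\Th(m)}$. So $\Th(m)\nm\bot$ by $({\subseteq}{\supseteq})$, and $m\notin G$. As $C\subseteq G$, this proves $\memp$.

Thus $\mu$ is regular, and Propositions \ref{prop:two}, \ref{prop:three} and \ref{prop:total} (1) apply, the last with $n=2^v$.

For finite $v$, every set of models is in $\Y$ and is determined by its theory. So a structure representing the logic of $\mu_1$ represents $\mu_1$ itself, and Proposition \ref{prop:total} (2) gives optimality.
\end{proof}

For infinite languages, total smoothness can fail at every level, even for logics with strong further properties.

\begin{example}
Let $\Lang$ have infinitely many variables, and fix a model $o$. Put $\cc{T}:=\Th(o)$ if $o\in M(T)\neq U$. Otherwise, let $\cc{T}$ be the classical closure of $T$. This is the logic of $\mu_2$, whose values on $\Y$ are definable. It satisfies (1) above and preserves consistency.

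It also satisfies Rational Monotony: if $X\subseteq Y$ and $X\cap\mu_2(Y)\neq\emptyset$, then $\mu_2(X)\subseteq\mu_2(Y)$. For either $\mu_2(Y)=Y$, or both values are $\{o\}$.

It satisfies the rule Loop of \cite{KLM90} as well. Suppose $\mu_2(X_i)\subseteq X_{i+1}$ around a cycle. If some $X_i$ is $U$, then all are. Otherwise, if some $X_i$ contains $o$, then all do. In the remaining case all $X_i$ are equal. So $\mu_2$ is constant on the cycle.

Now suppose that a totally smooth structure $\X$ represents this logic. If $o\in M(T)\neq U$, then $\mu_\X(M(T))$ has the theory $\Th(o)$, and so equals $\{o\}$. The theory of $\mu_\X(U)$ consists of the tautologies, so $\mu_\X(U)$ contains some $x\neq o$. Every finite set of models containing $o$ is included in $M(\phi)$ for some non-tautological $\phi$. Therefore Lemma \ref{lem:lower} (2) applies to $\mu_\X$, with $W=U$, for every $m$. This contradicts the finiteness of the level.

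The argument uses only premises which are single formulas, so it also covers the formula version of the logic.
\end{example}

\end{document}
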